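\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\HH{\mathbb H}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Y{\mathrm Y}
\newcommand\Loop{\mathsf{Loop}}
\newcommand\Wired{\mathsf{Wired}}
\newcommand\Eint{E_{\mathrm{int}}}
\newcommand\Fint{F_{\mathrm{int}}}
\newcommand\black{\omega^\bullet}
\newcommand\white{\omega^\circ}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\eps{\varepsilon}
\newcommand\Otwo{\(\mathrm O(2)\)}

\title{Delocalisation in the loop \Otwo{} model by reflection}
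\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Glazman and Lammers that, for
$\frac12\le x^2\le1$, the loop \Otwo{} model on the hexagonal lattice has a
unique Gibbs measure, under which every face is surrounded by infinitely many
loops. In particular, the associated Lipschitz function delocalises.

The known proofs rest on non-coexistence theorems for planar percolation. We
use instead the Cauchy--Schwarz inequality across a mirror line. If the heights
were localised, then a level line with distant endpoints could be inserted at a
bounded cost, and yet be detected almost surely from the heights on a single
row. This part of the proof needs no correlation inequality. Uniqueness then
follows from one application of Holley's criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

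\section{Introduction}

\subsection{Preface}

An integer-valued random surface over a planar lattice is expected to be
\emph{localised} at low temperature and \emph{delocalised} at high temperature.
Since the work of Sheffield~\cite{She05}, many proofs of delocalisation have
followed the same route. One finds an ergodic, positively associated percolation
process inside the model and shows that it cannot percolate together with its
dual. Much of the effort goes into constructing a process with these properties.

This note shows that, for the loop \Otwo{} model, a reflection symmetry of the
lattice can do the job instead, down to and including the conjectured critical
point.

\subsection{Informal statement of the main result}

The loop \Otwo{} model is a random family of disjoint loops on the hexagonal
lattice, with a weight $2$ for each loop and a weight $x$ for each edge. The
loops are the level lines of a random Lipschitz function on the faces. Glazman
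and Lammers~\cite[Theorem~1]{GL} proved that for $x\in[1/\sqrt2,1]$ there is a
single Gibbs measure, that it is the limit of the measures in finite domains, and
that it has infinitely many loops around every face.

We prove this theorem in full (Theorem~\ref{thm:main}), including uniqueness
among Gibbs measures that are not translation-invariant. The other theorems
of~\cite{GL}, on the logarithmic rate of delocalisation and on the six-vertex and
random-cluster models, are not treated here.

\subsection{Proof strategy}

\subsubsection{Inserting a path}
Take two vertices on a horizontal row of a torus. Let $G$ be the partition
function with an extra path between them, divided by the usual partition
function. We show that $G$ is at least a constant times the probability that no
loop visits or separates the two vertices. This is the only step that uses
$x^2\ge\frac12$.

\subsubsection{Reflection}
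Orient the loops and record the flow $\alpha$ that they carry across the row. By
mirror symmetry, the probability of $\alpha$ is the square of a partition
function in half of the torus. An extra path makes the two halves see flows that
differ by one unit at each of its endpoints. Hence $G$ is bounded by the overlap
between the law of $\alpha$ and the law of this perturbation of $\alpha$.

\subsubsection{Detecting the path}
In a localised state, $\alpha$ is the gradient of a stationary sequence of
heights. An extra unit of flow shifts all heights on one side of it, and the
ergodic theorem detects the shift. So $G$ tends to zero with the distance, which
contradicts the first step. This yields one Gibbs measure with infinitely many
loops.

\subsubsection{Uniqueness}
Colour the loops black and white, and regard the black ones as the domain walls
of a spin configuration. Large white loops produce the maximal boundary
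conditions for these spins, and also the minimal ones. The measure just
constructed therefore bounds every competitor both from above and from below.

\subsection{Background}

\subsubsection{Earlier proofs}
The model was introduced in~\cite{DMNS}, and $x=1/\sqrt2$ is its predicted
critical point~\cite{DMNS,Nie82}. Delocalisation was established at
$x=1/\sqrt2$ in~\cite{DGPS}, at $x=1$ in~\cite{GM}, and on the whole interval
in~\cite{GL}. The last proof establishes a joint FKG inequality for spins and two
site percolations, constructs extremal infinite-volume spin measures, and applies
Zhang's non-coexistence argument. Uniqueness is then obtained by showing
invariance under a Glauber dynamics. None of these steps is needed here.

Glazman, Harel, and Zelesko~\cite{GHZ} gave a second proof that there are
infinitely many loops, valid for every loop weight in $[1,2]$. They prove a
non-coexistence theorem for general planar graphs and apply it twice. Their
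theorem concerns translation-invariant Gibbs measures and does not assert
uniqueness. Our argument is less general, as it needs the loop weight to be $2$
and the lattice to have a mirror line. A recent preprint~\cite{OAI} announces
convergence to the Gaussian free field on the same interval; we do not use it.

\subsubsection{Origin of the ingredients}
The two-colour representation is that of~\cite{GM,GL}. The site percolation in
Lemma~\ref{lem:path} is taken from~\cite{GL}, where it is credited to Harel and
Spinka, and the inequality $1-x^2\le x^2$ plays the same role as in the
super-duality of~\cite{GL}. Taking symmetric differences with a path or a circuit
is the XOR trick of~\cite{CGHP}; see also~\cite{GJ}.

Lemma~\ref{lem:mirror} is an instance of reflection positivity~\cite{FILS}, and
we use it in the spirit of the Mermin--Wagner theorem. The principle that small
charge fluctuations exclude off-diagonal long-range order appears in the work of
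Pitaevskii and Stringari~\cite{PS} on quantum systems. Taggi and Wu~\cite{TW}
proved a Mermin--Wagner theorem for related loop models without a positive spin
representation. Reading a bounded height off from its distant increments is an
idea found in~\cite{AGL}. The combination of these ideas into a proof of
delocalisation appears to be new.

Section~\ref{sec:unique} is closer to~\cite{GL}. Colouring the infinite paths
black, the Markov property of circuits, and the derivation of monotonicity from
Griffiths' inequality (which goes back to~\cite{LO}) all appear there. The saving
is that we only compare spin marginals, and only in finite volume.

\subsection{Organisation of the paper}
Section~\ref{sec:results} states the theorem and the classical results that we
use. Section~\ref{sec:exist} constructs a Gibbs measure with infinitely many
loops. Section~\ref{sec:unique} shows that there is no other and completes the
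proof.

\section{Definitions and formal statements}
\label{sec:results}

\subsection{The loop \texorpdfstring{\Otwo{}}{O(2)} model}

Embed the hexagonal lattice $\HH$ so that its set of faces $F(\HH)$ is identified,
through their centres, with $\Z+e^{i\pi/3}\Z$. A \emph{loop configuration} is a
set of edges $\omega$ in which all degrees are even. Its components are cycles,
called \emph{loops}, and bi-infinite paths. As $\HH$ is trivalent, edge-disjoint
loop configurations are also vertex-disjoint. We write $\oplus$ for the symmetric
difference. For $\sigma\in\{\pm1\}^{F(\HH)}$, the edges between faces of opposite
spin form a loop configuration $\omega[\sigma]$. Every loop configuration arises
in this way from exactly two spin configurations.

A \emph{domain} $\Omega$ is a cycle $\partial\Omega$ together with everything
inside it. Its vertices, edges and faces are $V(\Omega)$, $E(\Omega)$ and
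$F(\Omega)$. Let $\Eint(\Omega)$ be the set of its edges not on $\partial\Omega$,
and $\Fint(\Omega)$ the set of its faces with no edge on $\partial\Omega$. We fix
$x\in(0,1]$ and omit it from the notation.

\begin{definition}
The measure $\Loop_\Omega$ gives each loop configuration
$\omega\subseteq\Eint(\Omega)$ a probability proportional to
$2^{\ell(\omega)}x^{|\omega|}$, where $\ell(\omega)$ counts the loops.

For a loop configuration $\omega'$, the measure $\Loop_\Omega^{\omega'}$ gives each
loop configuration $\omega$ that equals $\omega'$ off $E(\Omega)$ a probability
proportional to $2^{\ell(\omega;\Omega)}x^{|\omega\cap E(\Omega)|}$. Here
$\ell(\omega;\Omega)$ counts the loops and bi-infinite paths that meet
$V(\Omega)$. A law on loop configurations is a \emph{Gibbs measure} if, for every
domain $\Omega$, the conditional law of $\omega$ given $\omega\setminus E(\Omega)$
is almost surely $\Loop_\Omega^\omega$.
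\end{definition}

An event or a function is \emph{local} if it depends on finitely many
coordinates. Weak convergence means convergence on local events.

\begin{theorem}\label{thm:main}
Let $x\in[1/\sqrt2,1]$. There is exactly one Gibbs measure. It is extremal,
invariant under the symmetries of $\HH$, and ergodic under translations. Almost
surely it has no bi-infinite path, and every face is surrounded by infinitely
many loops. It is the weak limit of $\Loop_{\Omega_n}$ for every sequence of
domains $\Omega_n\nearrow\HH$.
\end{theorem}

Consider the random function $h\colon F(\HH)\to\Z$ that vanishes off
$\Fint(\Omega)$, changes by at most one across each edge, and has a weight $x$ for
each edge across which it changes. Its level lines have law $\Loop_\Omega$, and
its jumps across them are independent fair signs. The variance of $h(u)$ is thus
the expected number of loops around $u$. By Theorem~\ref{thm:main}, it diverges as
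$\Omega\nearrow\HH$.

\subsection{Classical tools}

Apart from elementary ergodic theory, we use three results.

\begin{theorem*}[{Burton--Keane \cite{BK}; \cite[Theorem~7.9]{LP}}]
Let $\tau\in\{\pm1\}^{F(\HH)}$ have a translation-invariant law with \emph{finite
energy}: the conditional probability of each value of a spin, given all the
others, is bounded below by a positive constant. Then $\tau$ has almost surely at
most one infinite cluster of each sign.
\end{theorem*}

\begin{theorem*}[{Griffiths; \cite[Theorem~3.20]{FV}}]
On a finite graph, fix a set of edges $E$ and a set of vertices $U$. Give the
configurations $s$ of signs on the vertices with $s|_U\equiv1$ the weights
$\prod_{pq\in E}(1+xs_ps_q)$. For any vertices $p,q$, the correlation
$\langle s_ps_q\rangle_E^U$ is nonnegative and nondecreasing in $E$ and in $U$.
\end{theorem*}

This is the Ising model with $\tanh\beta=x$; the case $x=1$ follows by continuity.

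\begin{theorem*}[{Holley; \cite[Theorem~4.8]{GHM}}]
Let $P,P'$ be strictly positive probability measures on $\{\pm1\}^\Lambda$, with
$\Lambda$ finite. Suppose that, for all $u\in\Lambda$ and $\sigma\le\sigma'$, the
conditional probability of a plus at $u$ under $P$, given $\sigma$ off $u$, is at
most that under $P'$, given $\sigma'$ off $u$. Then $P(f)\le P'(f)$ for every
increasing $f$.
\end{theorem*}

\section{Existence of a delocalised Gibbs measure}
\label{sec:exist}

\begin{proposition}\label{prop:exist}
For $x\in[1/\sqrt2,1]$, there is a Gibbs measure under which almost surely every
face is surrounded by infinitely many loops.
\end{proposition}

\subsection{Notation}

For $L\ge3$, consider the torus $\HH/(L\Z+i\sqrt3L\Z)$ and the probability measure
\[
	\PP_L(\omega):=\tfrac1{Z_L}\,2^{\ell(\omega)}x^{|\omega|}
\]
on all its loop configurations, non-contractible loops included. Let $\Y$ be the
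set of upper endpoints of vertical edges. Every edge has exactly one endpoint in
$\Y$, so the edges are partitioned into \emph{stars}, the triples of edges at the
vertices of $\Y$. We call two vertices of $\Y$ \emph{adjacent} if they lie on a
common face or, equivalently, have a common neighbour.

The faces on the real axis are the integers. Let $e_j$ be the vertical edge
between the faces $j$ and $j+1$, and let $p_j\in\Y$ be its upper endpoint. For
$0<k<L$, put $S:=\{e_0,\dots,e_{k-1}\}$ and define
\[
	A_k:=\{\text{$\omega$ visits neither $p_0$ nor $p_k$, and each loop has an even
	number of edges in $S$}\}.
\]
Let $Z_L(k)$ be the sum of $2^{\ell(\omega)}x^{|\omega|}$ over all $\omega$ that are
a disjoint union of $\ell(\omega)$ loops and one self-avoiding path from $p_0$ to
$p_k$.

\subsection{Inserting a path}

\begin{lemma}\label{lem:path}
If $\frac12\le x^2\le1$, then $\PP_L(A_k)\le x^{-2}Z_L(k)/Z_L$.
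\end{lemma}

\begin{proof}
Colour each loop black or white by a fair coin. A pair $(\black,\white)$ of
disjoint loop configurations then has probability $x^{|\black|+|\white|}/Z_L$. Let
$N$ be the event that neither $p_0$ nor $p_k$ is visited. On $N$, and for
$t\in[0,1]$, let $\xi\subseteq\Y$ consist of $p_0$, $p_k$, the vertices visited by
$\white$, and each other unvisited vertex independently with probability $t$. A
loop configuration has two edges for each vertex of $\Y$ that it visits. The
probability of a triple $(\black,\white,\xi)$ is therefore $1/Z_L$ times a product
over $y\in\Y\setminus\{p_0,p_k\}$ of the following factors:
\begin{equation}\label{eq:table}
	\begin{array}{c|cc}
		&\text{$y$ visited}&\text{$y$ unvisited}\\\hline
		y\in\xi&x^2\ \text{(white)}&t\\
		y\notin\xi&x^2\ \text{(black)}&1-t
	\end{array}
\end{equation}
Let $c(t)$ be the probability that $N$ occurs and $\xi$ connects $p_0$ to $p_k$.
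The function $c$ is nondecreasing and $1-x^2\le x^2$, so it suffices to prove
\[
	\PP_L(A_k)\le c(1-x^2)
	\qquad\text{and}\qquad
	c(x^2)\le x^{-2}Z_L(k)/Z_L.
\]

\emph{First take $t=1-x^2$.} Averaging over the colours gives
\begin{equation}\label{eq:sign}
	\PP_L(A_k)=\E\big[(-1)^{|\black\cap S|};N\big].
\end{equation}
The two entries in the bottom row of~\eqref{eq:table} are equal. Given
$(\white,\xi)$, the configuration $\black$ is thus uniform among the loop
configurations that avoid the stars of $\xi$. Suppose that $\xi$ does not connect
$p_0$ to $p_k$. Let $D$ be the set of faces touching the cluster of $p_0$ in $\xi$,
and let $\partial D$ be the loop configuration that separates $D$ from the other
faces. A vertex of $\xi$ on a face of $D$ belongs to that cluster, so all three of
its faces are in $D$. Hence $\partial D$ avoids the stars of $\xi$. Moreover
$0\in D$ and $k\notin D$, so $|\partial D\cap S|$ is odd. The map
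$\black\mapsto\black\oplus\partial D$ therefore preserves the conditional law and
reverses the sign in~\eqref{eq:sign}. Such $\xi$ contribute nothing
to~\eqref{eq:sign}, which proves the first inequality.

\emph{Now take $t=x^2$.} This time the two entries in the top row
of~\eqref{eq:table} are equal. For each $\xi$ that connects $p_0$ to $p_k$, fix a
self-avoiding path $\gamma(\xi)$ from $p_0$ to $p_k$ within the stars of $\xi$, and
put $\eta:=\white\oplus\gamma(\xi)$. Then $\eta$ has degree one at $p_0$ and $p_k$
and even degree elsewhere. It lies in the stars of $\xi$, so it is disjoint from
$\black$. Thus $\black\cup\eta$ is a configuration counted by $Z_L(k)$, with its
loops coloured.

The map $(\black,\white,\xi)\mapsto(\black,\eta,\xi)$ is injective. Fix
$(\black,\eta)$ and sum~\eqref{eq:table} over $\xi$. A vertex of
$\Y\setminus\{p_0,p_k\}$ contributes $x^2$ if $\black\cup\eta$ visits it, and
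$x^2+(1-x^2)=1$ otherwise. The total probability of the triples mapped to
$(\black,\eta)$ is therefore at most $x^{|\black|+|\eta|-2}/Z_L$. Summing over
$(\black,\eta)$ proves the second inequality.
\end{proof}

\subsection{Reflection}

From now on, orient each loop of $\PP_L$ by a fair coin. Each oriented
configuration then has probability $x^{|\omega|}/Z_L$. The reflection
$z\mapsto\bar z$ is a symmetry of the torus. It fixes the lines
$\operatorname{Im}z=0$ and $\operatorname{Im}z=\sqrt3L/2$, which cut the torus into
an upper and a lower half. These lines meet the lattice only at the midpoints of a
set $M$ of vertical edges. For $e\in M$, let $\alpha(e)\in\{-1,0,1\}$ be the flow
along $e$ from the lower half into the upper half. Put
$\delta:=1_{e_0}-1_{e_k}\in\Z^M$.

\begin{lemma}\label{lem:mirror}
For every set $\cB\subseteq\Z^M$,
\[
	Z_L(k)/Z_L\le x^{-1}\Big(\sqrt{\PP_L(\alpha\notin\cB)}
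	+\sqrt{\PP_L(\alpha-\delta\in\cB)}\Big).
\]
\end{lemma}

\begin{proof}
Cut the edges of $M$ into half-edges of weight $\sqrt x$. For $a\in\Z^M$, let
$\psi(a)$ be the total weight of the oriented configurations in the upper half
that have inflow $a$ and in which every vertex has either no arrow, or one arrow
in and one arrow out. Reflecting and then reversing all arrows shows that
$\psi(a)$ is also the total weight of such configurations in the lower half with
outflow $a$. Hence
\[
	\PP_L(\alpha=a)=\psi(a)^2/Z_L.
\]

Take a configuration counted by $Z_L(k)$. Orient its loops in all possible ways,
which accounts for the factor $2^{\ell(\omega)}$, and orient its path from $p_0$ to
$p_k$. If the path starts along $e_0$, erase the upper half of $e_0$. Otherwise add
that half-edge, pointing towards $p_0$. In both cases $p_0$ becomes balanced, and
at $e_0$ the inflow of the upper half exceeds the outflow of the lower half by
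one. Do the same at $p_k$, with the opposite direction. This operation is
injective and multiplies the weight by at least $x$. Therefore
\[
	\frac{Z_L(k)}{Z_L}\le\frac1{xZ_L}\sum_a\psi(a)\psi(a+\delta)
	=\frac1x\sum_a\sqrt{\PP_L(\alpha=a)\,\PP_L(\alpha=a+\delta)}.
\]
Apply the Cauchy--Schwarz inequality separately to the sums over $a\notin\cB$ and
$a\in\cB$.
\end{proof}

\subsection{Infinite-volume limit}

Let $x\in[1/\sqrt2,1]$. Lift the oriented configurations periodically to $\HH$, and
let $\mu$ be a subsequential weak limit of $\PP_L$ as $L\to\infty$. It is
translation-invariant. A \emph{region} of $\omega$ is a maximal set of faces that
can be joined to one another without crossing $\omega$.

\begin{lemma}\label{lem:finite}
With positive $\mu$-probability, all regions are finite.
\end{lemma}

\begin{proof}
Suppose instead that there is almost surely an infinite region.

\emph{Step 1: distant faces share a region.}
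Let $\tau$ be one of the two spin configurations with $\omega[\tau]=\omega$, chosen
by a fair coin. Its law is translation-invariant and its clusters are the regions.
Flipping one spin takes the symmetric difference of $\omega$ with a hexagon. On
the torus, this changes $|\omega|$ by at most $6$ and $\ell(\omega)$ by at most $3$,
so it changes the probability by a bounded factor. This bound passes to the limit,
and so $\tau$ has finite energy. By the Burton--Keane theorem, there are at most
two infinite regions.

Call $j\in\Z$ \emph{good} if $p_j$ is unvisited and the face $j$ lies in an infinite
region. The probability $\theta$ that $0$ is good is positive, by finite energy:
take a large domain around $p_0$ that meets an infinite cluster, and give all its
faces the sign of that cluster. Let $C_k$ be the event that $p_0$ and $p_k$ are
unvisited and the faces $0$ and $k$ lie in the same region. If $m$ of the integers
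$1,\dots,n$ are good, then at least $m^2/2$ ordered pairs of them share a region.
Since $\mu(m^2)\ge\theta^2n^2$, translation invariance gives
\begin{equation}\label{eq:lower}
	\limsup_{k\to\infty}\mu(C_k)\ge\theta^2/2>0.
\end{equation}

\emph{Step 2: an extra unit of flow is visible.}
The oriented configuration is a divergence-free flow. It thus defines, up to an
additive constant, a function $h\colon F(\HH)\to\Z$ that is constant on regions and
increases by one when an arrow is crossed from its left to its right. There are
one or two infinite regions, so we may fix the constant by requiring the minimum
of $h$ over them to be $0$. This rule commutes with translations. Hence
$(h(j))_{j\in\Z}$ is stationary, and its increments $h(j+1)-h(j)=\alpha_j$ are the
upward flows along the edges $e_j$.

For $a\in\Z^\Z$, define $H$ by $H(0)=0$ and $H(j+1)-H(j)=a_j$. Let $\cA$ be the set
of those $a$ for which the empirical distributions of $H(1),\dots,H(n)$ and of
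$H(-1),\dots,H(-n)$ converge to the same probability measure on $\Z$. By Birkhoff's
theorem, applied to $h$ in both directions, $\alpha\in\cA$ almost surely.
Subtracting $1$ from $a_0$ shifts the first limit by one and leaves the second
unchanged. No probability measure on $\Z$ equals its own shift, so
$\alpha-1_{e_0}\notin\cA$ almost surely.

Fix $\eps>0$, and approximate $\cA$ with respect to the sum of the laws of $\alpha$
and $\alpha-1_{e_0}$. This gives an integer $R$ and a set $\cB$, depending only on
the coordinates $|j|\le R$, such that
\begin{equation}\label{eq:test}
	\mu(\alpha\notin\cB)\le\eps^2
	\qquad\text{and}\qquad
	\mu(\alpha-1_{e_0}\in\cB)\le\eps^2.
\end{equation}

\emph{Step 3: the contradiction.}
Fix $k>R$. The event $C_k$ is an increasing union of local events, obtained by
bounding the length of a path of faces from $0$ to $k$ that does not cross
$\omega$. On a large torus, each of these events implies $A_k$. Indeed, such a path
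and the straight path across $S$ together form a contractible closed curve, which
every loop crosses an even number of times. Thus
$\mu(C_k)\le\liminf\PP_L(A_k)$ along our subsequence. For large $L$, the set $\cB$
does not depend on the coordinate $e_k$. Lemmas~\ref{lem:path}
and~\ref{lem:mirror} and the bounds~\eqref{eq:test} now give
\[
	\mu(C_k)\le2x^{-3}\eps\qquad\text{for all }k>R.
\]
As $\eps$ is arbitrary, this contradicts~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $T$ be the event that all regions are finite, and let $\mu^*$ be the law of
$\omega$ under $\mu(\,\cdot\mid T)$. The faces along one side of a loop or of a
bi-infinite path lie in a single region. So on $T$ there is no bi-infinite path.
Also, the outer boundary of a finite region is a loop, and the region just outside
this loop is again finite. Iterating, we find infinitely many loops around every
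face.

To see that $\mu^*$ is a Gibbs measure, fix a domain $\Omega$. Consider the event
that all components of $\omega\setminus E(\Omega)$ meeting $V(\Omega)$ stay within
distance $r$ of $\Omega$. It is local and depends only on
$\omega\setminus E(\Omega)$. On this event, the law that $\Loop_\Omega^\omega$ induces
on $E(\Omega)$ is a local function of $\omega$, and for large $L$ it is the
conditional law under $\PP_L$ given the edges off $E(\Omega)$. The same therefore
holds under $\mu$. The union of these events over $r$ contains $T$, and $T$ does not
depend on the edges of $E(\Omega)$. So the conditional law under $\mu^*$ is
$\Loop_\Omega^\omega$ as well.
\end{proof}

\section{Uniqueness and convergence}
\label{sec:unique}

This section applies to every $x\in(0,1]$.

\begin{proposition}\label{prop:unique}
Let $\mu^*$ be a Gibbs measure under which almost surely every face is surrounded
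by infinitely many loops. Then $\mu^*$ is the only Gibbs measure, and
$\Loop_{\Omega_n}\to\mu^*$ weakly whenever $\Omega_n\nearrow\HH$.
\end{proposition}

\subsection{Spin representation}

Given a sample $\omega$ of a Gibbs measure, colour every bi-infinite path black,
and colour every loop black or white by a fair coin. Let $\white$ be the set of
white edges. Let $\sigma$ be one of the two spin configurations with
$\omega[\sigma]=\omega\setminus\white$, chosen by another fair coin. We use the same
symbol for the Gibbs measure and for the law of $(\sigma,\white)$. A spin
configuration and a loop configuration are \emph{consistent} if the latter is
disjoint from the domain walls of the former. Note that $\sigma$ is constant on
the faces along a white loop, on both of its sides.

\begin{lemma}\label{lem:dlr}
Fix a Gibbs measure and a domain $\Omega$. Given $\sigma$ off $F(\Omega)$ and
$\white$ off $E(\Omega)$, the law of $(\sigma,\white)$ is proportional to
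$x^{|\omega[\sigma]\cap E(\Omega)|+|\white\cap E(\Omega)|}$ on the set of all
consistent pairs with these values outside.
\end{lemma}

\begin{proof}
The components of $\omega\setminus E(\Omega)$ that meet $V(\Omega)$ are finite arcs
and infinite rays. Each bi-infinite path meeting $V(\Omega)$ contains exactly two
of the rays, so the number of such paths does not depend on the edges of
$E(\Omega)$. For each loop meeting $V(\Omega)$, the weight $2$ cancels the
probability $\frac12$ of its colour. Finally, all infinite components outside are
black. Hence every consistent pair with the given values outside has only finite
white components, and does arise from the colouring.
\end{proof}

\begin{definition}
Let $\Lambda$ be a finite set of faces, $G$ a finite set of edges, and $\zeta$ a
spin configuration. The associated \emph{free measure} is the law on consistent
pairs $(\sigma,\white)$ with $\sigma=\zeta$ off $\Lambda$ and $\white\subseteq G$
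that gives a weight $x$ to each white edge, and to each edge of $\omega[\sigma]$
bordering $\Lambda$. It \emph{covers} a domain $\Omega$ if
$F(\Omega)\subseteq\Lambda$ and $E(\Omega)\subseteq G$.

The measure $\Wired_\Omega$ is the law proportional to
$x^{|\omega[\sigma]|+|\white|}$ on the pairs in which $\sigma\equiv+$ off
$\Fint(\Omega)$, and $\white\subseteq\Eint(\Omega)\setminus\omega[\sigma]$ has even
degree at every vertex not on $\partial\Omega$. In other words, white paths may end
on the boundary.
\end{definition}

\subsection{Comparison between boundary conditions}

\begin{lemma}\label{lem:compare}
If a free measure $P$ covers $\Omega$, then $P(f)\le\Wired_\Omega(f)$ for every
increasing local function $f$ of $\sigma$.
\end{lemma}

\begin{proof}
For a finite set of edges $E$ and a set of vertices $U$, let $Z^U(E)$ be the sum
of $x^{|\eta|}$ over all $\eta\subseteq E$ with even degree at every vertex outside
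$U$. Expanding the product shows that $Z^U(E)$ is the uniform average of
$\prod_{pq\in E}(1+xs_ps_q)$ over signs with $s|_U\equiv1$. Adding an edge $pq$ to
$E$ therefore multiplies $Z^U(E)$ by $1+x\langle s_ps_q\rangle_E^U$. Adding edges
one at a time and using Griffiths' inequality, we see that
\[
	R^U(a\mid E):=Z^U(E\cup a)/Z^U(E)\qquad(a\cap E=\emptyset)
\]
is nondecreasing in each of $a$, $E$ and $U$.

Condition $P$ on the spins off $\Fint(\Omega)$. We check Holley's criterion on
$\Fint(\Omega)$. Take $u\in\Fint(\Omega)$ and $\sigma\le\sigma'$, where
$\sigma'\equiv+$ off $\Fint(\Omega)$. Let $a_\pm$ be the set of edges of $u$ whose
other face has spin $\pm$ in $\sigma$. Let $E_\pm$ be the set of edges not on $u$
whose two faces both have spin $\pm$ in $\sigma$. Define $a'_\pm$ and $E'_\pm$ in the
same way from $\sigma'$. From now on, $U$ is the set of vertices on or outside
$\partial\Omega$.

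An edge between two pluses never shares a vertex with an edge between two minuses.
The sum over $\white$ therefore factorises into a plus part and a minus part.
Under $\Wired_\Omega$, the minus part does not touch $U$. The odds of a plus against
a minus at $u$, under $P$ and under $\Wired_\Omega$, are thus
\[
	x^{|a_-|-|a_+|}\,
	\frac{R^\emptyset(a_+\mid E_+\cap G)}{R^\emptyset(a_-\mid E_-\cap G)}
	\qquad\text{and}\qquad
	x^{|a'_-|-|a'_+|}\,
	\frac{R^U(a'_+\mid E'_+\cap\Eint(\Omega))}
	{R^\emptyset(a'_-\mid E'_-\cap\Eint(\Omega))}.
\]
We have $a_+\subseteq a'_+$, $E_+\subseteq E'_+$, $a_-\supseteq a'_-$ and
$E_-\supseteq E'_-$. As $x\le1$, the power of $x$ on the right is at least the one
on the left. As $\Eint(\Omega)\subseteq G$, the denominator on the right is at most
the one on the left. For the numerators,
\[
	R^\emptyset(a_+\mid E_+\cap G)\le R^U(a'_+\mid E'_+\cap G)
	=R^U(a'_+\mid E'_+\cap\Eint(\Omega)),
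\]
because edges outside $\Eint(\Omega)$ have both endpoints in $U$ and cancel from
the ratio. Holley's theorem now applies.
\end{proof}

\subsection{The Markov property}

Under $\mu^*$, declare every white edge \emph{open}, and declare each edge outside
$\omega$ open independently with probability $x$. A \emph{plus circuit} is a cycle
of open edges along which all faces have spin $+$. Fix domains
$\Delta_0\subseteq\Delta$. If two plus circuits in $\Delta$ surround $\Delta_0$, then
the outer boundary of their union is another such circuit. So there is an
outermost one, $\Gamma$, whenever there is one at all.

\begin{lemma}\label{lem:markov}
Conditionally on $\Gamma=\partial\Omega$, the spins on $F(\Omega)$ have the same law
as under $\Wired_\Omega$.
\end{lemma}

\begin{proof}
Condition on the spins off $F(\Omega)$, on the white and the open edges off
$E(\Omega)$, and on $\partial\Omega$ being open. This information decides whether
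$\Gamma=\partial\Omega$. If so, then $\sigma\equiv+$ along $\partial\Omega$. Now use
Lemma~\ref{lem:dlr}. Each edge of $\partial\Omega$ contributes a factor $x$: this is
its weight if it is white, and its probability of being open if it is not.

It remains to count the ways of completing a given $\white\cap\Eint(\Omega)$, with
even degrees off $\partial\Omega$, by white edges on $\partial\Omega$. The white edges
in $\Eint(\Omega)$ have an even number of endpoints on $\partial\Omega$, because the
sum of all degrees is even. So do the white edges off $E(\Omega)$, since they admit
a completion. As $\partial\Omega$ is a cycle, there are always exactly two
completions. The weights are therefore proportional to those of $\Wired_\Omega$.
\end{proof}

\subsection{Convergence of free measures}

\begin{lemma}\label{lem:converge}
Let $(P_n)$ be free measures such that every domain is covered by $P_n$ for all
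large $n$. Then the law of $\omega[\sigma]\cup\white$ under $P_n$ converges weakly to
$\mu^*$.
\end{lemma}

\begin{proof}
Fix a domain $\Delta_0$ and $\eps>0$. Under $\mu^*$, infinitely many nested loops
surround $\Delta_0$. Almost surely, three consecutive ones are coloured white,
black, white. The spins along the two white loops are then opposite, so one of
them is a plus circuit. Choose $\Delta$ so large that, with probability at least
$1-\eps$, it contains both a plus circuit and a black loop surrounding $\Delta_0$.

Let $f$ be an increasing function of the spins on $F(\Delta_0)$, with values in
$[0,1]$. Once $P_n$ covers $\Delta$, Lemmas~\ref{lem:markov} and~\ref{lem:compare}
give
\[
	\mu^*(f)\ge\sum_\Omega\mu^*(\Gamma=\partial\Omega)\,\Wired_\Omega(f)
	\ge(1-\eps)P_n(f).
\]
Hence $\limsup P_n(f)\le\mu^*(f)$. The flip $\sigma\mapsto-\sigma$ preserves $\mu^*$
and maps free measures to free measures, so also $\liminf P_n(f)\ge\mu^*(f)$.
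Increasing local functions span all local functions. The law of $\sigma$ under
$P_n$ thus converges weakly to its law under $\mu^*$.

Suppose next that $\omega[\sigma]$ has a loop $\gamma$ in $\Delta$ surrounding
$\Delta_0$. White edges cannot touch $\gamma$. Given $\sigma$, the white edges inside
$\gamma$ therefore form a loop configuration $\eta$ disjoint from $\omega[\sigma]$,
with probability proportional to $x^{|\eta|}$. This holds under $\mu^*$ by
Lemma~\ref{lem:dlr}, and under every $P_n$ that covers $\Delta$ by definition. So, on
a local event of $\mu^*$-probability at least $1-\eps$, the conditional law of
$\white\cap E(\Delta_0)$ given $\sigma$ is the same local function of $\sigma$ under
both measures. Together with the convergence of $\sigma$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\Omega_n\nearrow\HH$. Colouring the loops turns $\Loop_{\Omega_n}$ into the free
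measure with $\Lambda=\Fint(\Omega_n)$, $G=\Eint(\Omega_n)$ and $\zeta\equiv+$. By
Lemma~\ref{lem:converge}, $\Loop_{\Omega_n}\to\mu^*$.

Now let $\rho$ be any Gibbs measure. Let $W_n$ be the union of the white loops that
are not contained in $\Omega_n$, and condition on $W_n$ and on the spins off
$F(\Omega_n)$. Each loop of $W_n$ borders a face outside $\Omega_n$, so the spins
along it are determined. By Lemma~\ref{lem:dlr}, the conditional law of
$(\sigma,\white\setminus W_n)$ is a free measure $P_n$. Its set $\Lambda$ consists of
the faces of $\Omega_n$ with no edge in $W_n$, and $G=E(\Omega_n)\setminus W_n$.

White loops are finite, so any given domain is disjoint from $W_n$ for all large
$n$. The random sequence $(P_n)$ therefore satisfies the hypothesis of
Lemma~\ref{lem:converge} almost surely. By dominated convergence,
$\rho(g)=\mu^*(g)$ for every local function $g$ of $\omega$.
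\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:exist} and~\ref{prop:unique}, there is exactly one Gibbs
measure, it has infinitely many loops around every face, and it is the limit of
$\Loop_{\Omega_n}$. A bi-infinite path would have to cross one of these loops, so
there is none. Being unique, the Gibbs measure is extremal and invariant under the
symmetries of $\HH$. It is also tail trivial, since conditioning on a tail event
gives a Gibbs measure. Finally, a translation-invariant measure with trivial tail
is ergodic~\cite[Proposition~14.9]{Geo}.\qed

\end{document}
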